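# Sutured ECH: trivial monodromy, integral topological invariance, and the contact class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutluhan and Sivek showed that sutured embedded contact homology is a local system on the space of contact structures, and asked whether it has monodromy. We prove that it has none. We also prove that sutured ECH with integer coefficients is a topological invariant in each relative Spin$^c$ structure. Over $\mathbb F_2$ we show that it agrees with sutured Floer homology in each relative Spin$^c$ structure, and that its contact class corresponds to that of Honda, Kazez and Matić.

## 1. Introduction

Throughout, $(M,\Gamma,\alpha)$ is a sutured contact 3-manifold in the sense of [CGHH], without closed components, with $\alpha$ nondegenerate and $\xi=\ker\alpha$. Thus $\alpha=C\,dt+\beta_\pm$ near $R_\pm$, where $\beta_\pm$ are Liouville forms, and $\alpha=C\,dt+e^\tau\beta_0$ on $U(\Gamma)=[-1,0]_\tau\times[-1,1]_t\times\Gamma$. The same formulas define the completion $(M^*,\alpha^*)$. We write
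$$ECH(M,\alpha)=\bigoplus_{A\in H_1(M)}ECH(M,\alpha,A),\qquad c(\xi)=[\emptyset].$$
A generic tailored almost complex structure is fixed for each form and omitted from the notation.

### Previous results

* Kutluhan and Sivek, with an appendix by Taubes, proved that sutured ECH is a local system on the space of contact structures agreeing with $\xi$ near $\partial M$ [KS, Theorem 1.4]. A path $\xi_s$ gives an isomorphism $F_{\xi_s}$ that depends only on its homotopy class. Invariance up to isomorphism was found independently in [CGH1]. The paper [KS] leaves open both the existence of monodromy and topological invariance.
* Colin, Ghiggini and Honda [CGH2] proved over $\mathbb F_2$ that $ECH(M,\alpha)$ is isomorphic to sutured Floer homology $SFH(-M,-\Gamma)$ and to sutured monopole homology $SHM(-M,-\Gamma)$. They match the Spin$^c$ splittings only modulo a subgroup of $H_1(M)$, and obtain no statement about contact classes. Their Conjecture 1.1 predicts an isomorphism for each $A$, preserving relative gradings and contact classes.
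* Baldwin and Sivek [BS1, BS2] defined a contact class in $SHM$ and identified it with the class $EH(\xi)\in SFH(-M,-\Gamma)$ of [HKM].

### New results

**Theorem A.** Over $\mathbb Z$ and over $\mathbb F_2$, the isomorphism $F_{\xi_s}$ depends only on $\xi_0$ and $\xi_1$. The Kutluhan–Sivek local system is trivial.

**Theorem B.** The group $ECH(M,\alpha,A;\mathbb Z)$ is finitely generated. Its isomorphism type depends only on $(M,\Gamma)$ and the relative Spin$^c$ structure $\mathfrak s_\xi+PD(A)$. Moreover, $ECH(M,\alpha;\mathbb Z)\cong SHM(-M,-\Gamma;\mathbb Z)$.

**Theorem C.** Over $\mathbb F_2$, for every $A\in H_1(M)$ there is an isomorphism
$$ECH(M,\alpha,A)\cong SFH(-M,-\Gamma,\mathfrak s_\xi+PD(A)),$$
which for $A=0$ takes $c(\xi)$ to $EH(\xi)$.

Theorem C proves the Spin$^c$ and contact-class assertions of [CGH2, Conjecture 1.1]. We do not prove its assertion about relative gradings. The isomorphisms in Theorems B and C are not claimed to be canonical.

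All three results come from one theorem. Let $\Bbbk$ be $\mathbb Z$ or $\mathbb F_2$, and put
$$P=\Bbbk[q^{\pm1}],\qquad \Lambda=P[(1-q^2)^{-1}].$$
In Section 3 we embed $(M,\xi)$ in a closed contact manifold $(Y,\bar\xi)$ containing a surface $\Sigma$ and a loop $\eta\subset\Sigma$. Let $HM(Y|\Sigma)$ be the monopole Floer cohomology of $Y$ with coefficients in $P$ twisted by $\eta$, summed over the Spin$^c$ structures with $\langle c_1,\Sigma\rangle=\chi(\Sigma)$.

**Theorem D.** There are injective $P$-linear maps $\Theta_\alpha:ECH(M,\alpha)\otimes P\to HM(Y|\Sigma)$ with the following properties.

1. $\Theta_\alpha\otimes\Lambda$ is an isomorphism.
2. $\Theta_\alpha$ maps the summand $A$ into the summand $\mathfrak s_{\bar\xi}+PD(A)$. It takes $c(\xi)\otimes1$ to the contact invariant of $\bar\xi$, up to a unit.
3. Let $\alpha_s$ be a path of contact forms, constant near $\partial M$, with nondegenerate endpoints. Then $\Theta_{\alpha_0}$ and $\Theta_{\alpha_1}$ have the same image, and setting $q=1$ in $\Theta_{\alpha_1}^{-1}\Theta_{\alpha_0}$ gives the Kutluhan–Sivek map $F_{\alpha_s}$.

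The idea of computing ECH on a Kronheimer–Mrowka closure is from [CGH2]. We use a different contact structure on the closure, that of [BS1], together with twisted coefficients. Every unwanted generator then contains an orbit on a Morse–Bott torus that meets $\eta$ once. Such generators cancel by the relation $\partial e=(1-q)h$, familiar from [HS] and [We2]. An interleaving argument compares what remains with $ECH(M,\alpha)$.

## 2. Background

### 2.1 Filtered ECH with local coefficients

Let $Y$ be a closed connected 3-manifold and $\eta$ an oriented loop. All contact structures considered will agree near $\eta$, and we trivialize them along $\eta$. Holonomy along $\eta$ defines a rank-one local system of $P$-modules on the Seiberg–Witten configuration space. After a change of variable and extension of scalars, it is the system $\Gamma_\eta$ of [KM1]. Write $HM(Y)$ for $\widehat{HM}{}^*(Y)$ with these coefficients.

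A contact form $\lambda$ is *$L$-nondegenerate* if its orbits of action less than $L$ are nondegenerate and no orbit set has action $L$. For such a form, $ECH^L(\lambda;P)$ denotes filtered ECH with each holomorphic current $\mathcal C$ weighted by $q^{\mathcal C\cdot\eta}$. If $\eta$ meets one of the orbits, we move it slightly. Different choices rescale generators by powers of $q$.

We use the following results of Taubes [Ta] and Hutchings–Taubes [HT, Theorems 1.3 and 1.9, Lemma 3.4, §5].

**(H1)** $ECH^L(\lambda;P)$ is independent of the generic almost complex structure. There are mutually compatible inclusion maps, scaling isomorphisms $ECH^L(\lambda;P)\cong ECH^{\kappa L}(\kappa\lambda;P)$, and maps
$$j:ECH^L(\lambda;P)\to HM(Y).$$
The map $j$ sends the summand $A$ to $\mathfrak s_{\ker\lambda}+PD(A)$, and sends $[\emptyset]$ to the contact invariant up to a unit. For nondegenerate $\lambda$ it becomes an isomorphism in the limit $L\to\infty$.

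**(H2)** An exact symplectic cobordism structure on $I\times Y$ with $L$-nondegenerate ends $\lambda_\pm$ induces a map
$$\Phi:ECH^L(\lambda_+;P)\to ECH^L(\lambda_-;P),\qquad j\Phi=j.$$
These maps respect composition, inclusion and scaling. For a piece of a symplectization, $\Phi$ is scaling followed by inclusion. Setting $q=1$ at the chain level gives the untwisted map.

**(H3)** Let $(\lambda_s,J_s)$ be a family of $L$-nondegenerate forms with $ECH^L$-generic $J_s$. Suppose the orbits of action less than $L$ are independent of $s$ and disjoint from $\eta$, and the family is constant near them. Then the identity on generators induces an isomorphism that commutes with $j$. (See also [KS, Lemma 3.6].)

Over $\mathbb Z$ we follow [HT, Remark 1.4] and [KS, Remark 1.5]: product cobordisms carry their canonical homology orientation.

The statements in [HT] have constant coefficients, so we explain why the local system requires no new analysis. There, filtered ECH is identified with the cohomology of the subcomplex spanned by monopoles of energy less than $2\pi L$. The maps and chain homotopies are restrictions of those of [KM1], which exist for any local system. They restrict because certain moduli spaces are empty, and this is unaffected by weights.

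The identification with ECH is Taubes's bijection of generators and of index-one moduli spaces [Ta, I, Theorems 4.2 and 4.3]. Under it, $\mathcal C$ is homologous to the zero set of the first spinor component, so the holonomy weight is $q^{\mathcal C\cdot\eta}$. In (H3), the instantons counted over a short parameter interval are nearly constant and have weight 1. The unfiltered twisted isomorphism, with its statement about contact classes, is the one used in [BS2, Theorem 1.1].

### 2.2 The construction of Kutluhan and Sivek

*Embedding data* consist of contact 1-handles that enlarge $M$ to a manifold with connected suture, together with a diffeomorphism from its $R_+$ to its $R_-$. They determine a smooth family of closed contact manifolds $(Y_n,\alpha_n)$ with almost complex structures $J_n$. The manifold $Y_n$ is the union of the enlarged $M$, a neck of length $2n$ with form $C\,dt+\beta$, and a Thurston–Winkelnkemper solid torus.

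**(K1)** [KS, Lemmas 3.1–3.6, Proposition 3.8] Fix $L$, not the action of an orbit set of $M$. For large $n$, all orbits of $\alpha_n$ of action at most $L$ lie in $M$, and $ECC^L(Y_n,\alpha_n,J_n)=ECC^L(M,\alpha)$. The currents counted project into $M$ with vertical collars attached. For large $n$, the family $(\alpha_n,J_n)$ satisfies the hypotheses of (H3).

**(K2)** [KS, §§4 and 7] For a path $\alpha_s$ constant near $\partial M$, the map $F_{\alpha_s}$ is the direct limit of maps $ECH^L(M,\alpha_0)\to ECH^{\kappa L}(M,\alpha_1)$. These are obtained from (K1), scaling, and the untwisted map of an exact cobordism structure on $I\times Y_n$. Any embedding data may be used. For a path of contact structures, $F_{\xi_s}=F_{\alpha_s}$ for any lift $\alpha_s$.

## 3. The closure

Choose a compact connected oriented surface $W$ of positive genus with $\partial W=-\Gamma\sqcup\Gamma_1\sqcup\Gamma_2$, where $\Gamma_i=\mathbb R/\mathbb Z$ has coordinate $\theta_i$. For $2B>\int_\Gamma\beta_0$ there is a 1-form $\beta$ on $W$ with $d\beta>0$, equal to $e^\tau\beta_0$ near $\Gamma$ and to $Be^\tau d\theta_i$ near $\Gamma_i$. Attach $(W\times[-1,1],C\,dt+\beta)$ to $M$.

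The Liouville surfaces $R_\pm\cup W$ are connected, have the same Euler characteristic, and have two boundary circles. Choose an orientation-preserving diffeomorphism $\psi:R_+\cup W\to R_-\cup W$ that is the identity near the boundary. Attach a neck $(R_+\cup W)\times[1,\ell-1]$, using the identity at the bottom and $\psi$ at the top.

Give the neck the form $C\,dt+\beta_t$, where $\beta_t$ interpolates convexly between the two Liouville forms and is constant near the ends. For large $\ell$ and slow interpolation this is a contact form. Call the resulting manifold $N$. On $N\setminus\operatorname{int}M$, the coordinate $t$ takes values in $\mathbb R/\ell\mathbb Z$. The Reeb field $X$ has $dt(X)>0$ there, because $d\beta_t>0$.

Join the two boundary tori of $N$ by
$$V=[0,1]_x\times(\mathbb R/\mathbb Z)_\theta\times(\mathbb R/\ell\mathbb Z)_t,\qquad\text{with the form } f(x)\,dt+g(x)\,d\theta.$$
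Here $(f,g)=(C,Be^x)$ near $x=0$ and $(f,g)=(C,-Be^{1-x})$ near $x=1$. In between, $(f,g)$ runs counterclockwise along the boundary of a smooth convex region containing the origin. We require positive curvature on the closed arc where $g'\le0$. The Reeb field on $V$ is
$$X=\frac{g'\partial_t-f'\partial_\theta}{fg'-f'g}.$$

This defines a closed connected manifold $Y$ with a contact form $\lambda$. Put $\bar\xi=\ker\lambda$. The region $V_0=\{g'\le0\}$ is invariant under the flow, and $dt(X)>0$ outside $M\cup V_0$.

Let $T$ be the union of $W$ and the $(x,\theta)$-annulus, and let $c_T$ be the core of the annulus $\{f<0\}$. Put $\Sigma=\{t=\ell/2\}$. Choose a simple loop $\eta\subset T\subset\Sigma$ that crosses the $(x,\theta)$-annulus once. Then $\eta$ misses $M$ and meets each torus $\{x=\text{const}\}$ once.

The surface $\Sigma$ is convex with negative region $\{f<0\}$, so $\langle c_1(\bar\xi),\Sigma\rangle=\chi(\Sigma)$. Call $A\cdot\Sigma$ the *degree* of $A\in H_1(Y)$. The summands of $HM(Y|\Sigma)$ correspond to the classes of degree zero.

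The pair $(Y,\Sigma)$ is a closure in the sense of [KM2], with auxiliary surface $T$. By duality and extension of scalars, $HM(Y|\Sigma)$ gives the twisted sutured monopole homology of $(-M,-\Gamma)$.

The next two lemmas use convex surface theory [Gi, Ho].

**Lemma 1.** $(Y,\Sigma,\bar\xi,\eta)$ is a contact closure of $(M,\Gamma,\xi)$ in the sense of [BS1, §3].

*Proof.* We recall that construction. Join $c_T$ to each component of $\partial T$ by an arc. Give $T\times[-1,1]$ the $t$-invariant contact structure whose slices have Legendrian boundary and whose negative region is a regular neighborhood of $c_T$ and the arcs. Attach it to $M$, after adjusting $\partial M$ by Giroux flexibility. Then join the two boundary components by a layer that is $I$-invariant up to flexibility.

In our manifold, $\bar\xi$ is $t$-invariant on $U(\Gamma)\cup(T\times[-1,1])$, and its negative region is an annulus about $c_T$. Push a finger of this annulus along each arc until it just crosses $\partial T$, and Legendrian realize $\partial T$. This uses only isotopy and flexibility, supported away from $\{\tau=-1\}$.

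Now $T\times[-1,1]$ carries the Baldwin–Sivek structure. Each solid torus of $U(\Gamma)$ carries a $t$-invariant structure with one boundary-parallel dividing arc. It is tight, and after rounding it has two longitudinal dividing curves, as it did for $\xi$. Such a tight structure is unique [Ho]. So the piece attached to $T\times[-1,1]$ is $(M,\xi)$ up to flexibility.

Finally, the slices with $1\le t\le\ell-1$ are all convex with dividing set $\{f=0\}$. They therefore form a layer that is $I$-invariant up to flexibility. ∎

**Lemma 2.** There are embedding data and a smooth family of contactomorphisms $(Y,\bar\xi)\to(Y_n,\ker\alpha_n)$, for $n$ large, each equal to the identity near $M$. They depend on $\alpha$ only near $\partial M$.

*Proof.* Let $\hat M$ be a small neighborhood of $M$ with convex boundary. Its complement in $Y$ is connected. By [HKM, Theorem 1.1], that complement contains a Legendrian graph $\mathcal G$, with ends on the dividing set, such that
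$$Q=Y\setminus\operatorname{int}(\hat M\cup N(\mathcal G))$$
is a tight product sutured handlebody. Stabilizing along arcs that join different boundary components of the page [HKM, §3], we may assume that the dividing set of $\partial Q$ is connected.

Attaching $N(\mathcal G)$ to $\hat M$ amounts to attaching contact 1-handles, whose feet can be slid onto $\Gamma$. The product structure of $Q$ determines a diffeomorphism between the two halves of the new boundary. Take these handles and this diffeomorphism as embedding data.

In the resulting $Y_n$, the complement of the thickened $M$ and the handles is the same sutured handlebody, attached in the same way. It is tight, since the identical piece occurs in the Thurston–Winkelnkemper open book with trivial monodromy. A product sutured handlebody has a unique tight structure up to flexibility: cut along product discs and apply Eliashberg's uniqueness theorem on the ball.

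This gives the contactomorphism for one value of $n$. Gray's theorem extends it to a family, and the Gray isotopy is stationary near $M$. ∎

From now on we use Lemma 2 to regard $\alpha_n$ as a contact form for $\bar\xi$ on $Y$.

### Definition of $\Theta_\alpha$

Let $\mathcal S\subset[0,\infty)$ be the set of actions of orbit sets in $M$. It is closed and discrete. Fix $L\notin\mathcal S$ and take $n$ large.

By (K1), each current counted in $ECC^L(\alpha_n)$ is homologous, relative to its ends, to a chain in $M$. Since $\eta$ misses $M$, its weight is 1. We obtain
$$\Theta^L:ECH^L(M,\alpha)\otimes P=ECH^L(\alpha_n;P)\xrightarrow{\ j\ }HM(Y|\Sigma).$$
By (H3), this is independent of large $n$. By (H1), it is compatible with increasing $L$. Let $\Theta_\alpha$ be the direct limit. Part 2 of Theorem D follows from (H1).

## 4. Comparing contact forms

In Sections 4 and 5, all forms define $\bar\xi$ unless stated otherwise, so they can be compared pointwise. For $L$-nondegenerate $\mu$, let $\mathcal H^L(\mu)$ be the degree-zero part of $ECH^L(\mu;P)\otimes\Lambda$.

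If $\mu>\mu'$, the region between their graphs in the symplectization gives a map $\mathcal H^L(\mu)\to\mathcal H^L(\mu')$. For an arbitrary, possibly degenerate, form $\nu$ define
$$\mathcal H^L(\nu)=\varinjlim_{\mu>\nu}\mathcal H^L(\mu),$$
where $\mu$ decreases to $\nu$ through $L$-nondegenerate forms.

If $\nu$ is $L$-nondegenerate, the forms $e^\varepsilon\nu$ are cofinal, and (H2) shows that the two definitions agree. We now have functorial maps $\mathcal H^L(\nu)\to\mathcal H^{L'}(\nu')$ whenever $\nu/L\ge\nu'/L'$. They all commute with $j$. Bounding $\nu$ between two multiples of a nondegenerate form gives
$$\varinjlim_{L\to\infty}\mathcal H^L(\nu)\cong HM(Y|\Sigma)\otimes\Lambda.\tag{1}$$

Fix $L_*>0$. We use two terms.

* A form $\nu$ is *quiet* if $\mathcal H^a(\nu)\to\mathcal H^b(\nu)$ is an isomorphism whenever $0<a<b<L_*$ and $[a,b]\cap\mathcal S=\emptyset$.
* A form $\nu$ is *confined* if $\nu|_M=\alpha$ and all its closed orbits of action less than $L_*$ lie in $M$.

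A confined form is quiet, because the two chain complexes coincide.

**Lemma 3.** Let $\nu_s$, $s\in[0,1]$, be a continuous nondecreasing path of quiet forms. Then $\mathcal H^L(\nu_1)\to\mathcal H^L(\nu_0)$ is an isomorphism for all $L\in(0,L_*)\setminus\mathcal S$.

*Proof.* Choose $\kappa>1$ with $[L/\kappa,L]\cap\mathcal S=\emptyset$. After subdividing the path, we may assume $\nu_0\le\nu_1\le\kappa\nu_0$. Consider
$$\mathcal H^{L/\kappa}(\nu_1)\to\mathcal H^{L/\kappa}(\nu_0)\to\mathcal H^L(\nu_1)\to\mathcal H^L(\nu_0).$$
Both composites of two consecutive arrows are isomorphisms, by quietness. So the middle arrow is bijective, and hence so is the last. ∎

Let $M_\varepsilon\subset M^*$ be $M$ enlarged by $\varepsilon$ in the $t$ and $\tau$ directions. For small $\varepsilon$ we have $M_{3\varepsilon}\subset N$ and $\lambda=\alpha^*$ there. Choose a nonincreasing function $\sigma$ equal to 1 on $(-\infty,\varepsilon]$ and to 0 on $[2\varepsilon,\infty)$. Define
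$$\rho=1-\sigma(|t|-1)\,\sigma(\tau)$$
on $M_{3\varepsilon}\setminus M$, reading $\sigma(\tau)=1$ over $R_\pm$. Extend $\rho$ by 0 over $M$ and by 1 over the rest of $Y$.

On a slice $\{t=\text{const}\}$ of $M_{3\varepsilon}\setminus M$, with Liouville form $\beta$, we have for $u\ge0$
$$d(e^{u\rho}\beta)=e^{u\rho}(1+u\,\partial_\tau\rho)\,d\beta>0.$$
Hence the Reeb field of $e^{u\rho}\alpha^*$ satisfies
$$dt(X)>0\quad\text{on }M_{3\varepsilon}\setminus M.\tag{2}$$
A trajectory can leave $M$ only at $t=1$ and enter it only at $t=-1$. By (2), a closed orbit contained in $M_{3\varepsilon}$ is therefore contained in $M$.

**Lemma 4.**

(a) Let $\mathcal K$ be a compact family of contact forms equal to $\alpha^*$ on $M_{3\varepsilon}$. For large $u$, all the forms $e^{u\rho}\nu$ with $\nu\in\mathcal K$ are confined.

(b) If $n$ is large and $\varepsilon$ is then chosen small, $e^{u\rho}\alpha_n$ is confined for every $u\ge0$.

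*Proof.* (a) Consider a closed orbit not contained in $M$. If it misses $M_{2\varepsilon}$, it is an orbit of $\nu$ with its action multiplied by $e^u$. Otherwise it must cross the shell $M_{3\varepsilon}\setminus M_{2\varepsilon}$, where the form is $e^u\alpha^*$. In both cases its action is at least $e^u$ times a positive constant depending only on $\mathcal K$ and $\varepsilon$.

(b) Remove a collar of width $3\varepsilon$ from the solid torus of $Y_n$. The smaller solid torus is invariant and carries $e^u\alpha_n$, so its closed orbits have action at least $L_*$ for large $n$. Elsewhere outside $M$, the coordinate $t$ increases along the flow, by (2) and the construction of $\alpha_n$. Any other closed orbit not in $M$ therefore runs through the whole neck. Its action exceeds $L_*$ when $n$ is large. ∎

## 5. Cancellation

**Proposition 5.** For all $u\ge0$ and all $L_*$, the form $\lambda_u=e^{u\rho}\lambda$ is quiet.

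*Proof.* Fix $0<a<b$ with $[a,b]\cap\mathcal S=\emptyset$. It suffices to find $a$- and $b$-nondegenerate forms $\mu>\lambda_u$, arbitrarily close to $\lambda_u$, for which the degree-zero part of $ECC^b(\mu)/ECC^a(\mu)$ is acyclic over $\Lambda$. The map $\mathcal H^a(\lambda_u)\to\mathcal H^b(\lambda_u)$ is then a direct limit of isomorphisms.

**Step 1: the orbits.** By (2), the Reeb field of $\lambda_u$ has $dt(X)>0$ outside $M\cup V_0$. So every closed orbit lies in $M$, lies in $V_0$, or has positive degree.

On $\partial V_0$ the Reeb field is parallel to $\partial_\theta$. We can therefore choose a slightly larger region $V_1$, again a union of tori, such that $V_1\setminus V_0$ has no closed orbit of action at most $2b$.

Multiply $\lambda_u$ by $e^w$, where $w$ is small, generic, and supported outside $M\cup V_1$. The three alternatives above persist. Every orbit of positive degree and action at most $2b$ passes through the region where $w$ may vary, so these orbits become nondegenerate.

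Now multiply by a generic constant $\kappa>1$ close to 1. We obtain a form $\mu_0>\lambda_u$ such that $[a,b]\cap\kappa\mathcal S=\emptyset$ and no orbit set has action $a$ or $b$. Its simple orbits of action at most $2b$ are:

* finitely many nondegenerate orbits in $M$;
* finitely many nondegenerate orbits of positive degree;
* the orbits foliating finitely many tori $\mathbb T_i=\{x=x_i\}\subset V_0$.

An orbit set of degree zero made from the first two kinds lies in $M$, so its action is in $\kappa\mathcal S$. Consequently:

$(*)$ *Every degree-zero orbit set of $\mu_0$ with action in $[a,b]$ contains an orbit on some $\mathbb T_i$.*

**Step 2: perturbing the tori.** Near $\mathbb T_i$, make an integral linear change of the torus coordinates and reparametrize $x$. This gives a neighborhood $U_i=(-x_0,x_0)\times(\mathbb R/\mathbb Z)^2_{y,z}$ on which
$$\mu_0=p(x)\,dz+(r+x)\,dy,\qquad p(0)>0,\quad p'(0)=0,\quad p''(0)<0.$$
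The last inequality is the positive curvature of $(f,g)$. We take the $U_i$ small and disjoint.

Following Bourgeois [Bo], define $\mu_\delta$ by replacing $p$ with
$$H(x,y)=p(x)+\delta\,\chi(x)\cos2\pi y,$$
where $\chi$ is a cutoff equal to 1 near $x=0$. By Gray's theorem, $\mu_\delta$ pulls back, under a diffeomorphism near the identity, to a form for $\bar\xi$ near $\mu_0$. That pullback will be our $\mu$, and we compute with $\mu_\delta$.

On $U_i$, the Reeb field is a positive multiple of $\partial_z+H_y\partial_x-H_x\partial_y$. For small $\delta$, the only simple orbits in $U_i$ that can have action at most $b$ are:

* an elliptic orbit $e_i$ over the maximum $(0,0)$ of $H$, of action $p(0)+\delta$;
* a positive hyperbolic orbit $h_i$ over the saddle $(0,\frac12)$, of action $p(0)-\delta$.

Trivialize the contact planes by projection to the $(x,y)$-annulus. Then $e_i$ has a small positive rotation angle. Thus $CZ(e_i^k)=1$ and $CZ(h_i^k)=0$ for all relevant $k$.

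The orbits $e_i$ and $h_i$ are also orbits of $\mu_0$. Define the *height* of a generator to be its $\mu_0$-action. Heights take finitely many values and differ from $\mu_\delta$-actions by $O(\delta)$. For small $\delta$, the complex $ECC^b/ECC^a$ is therefore spanned by the generators of height in $(a,b)$, and it is filtered by height.

Call a holomorphic current *short* if its two ends have the same height, less than $b$. The associated graded differential counts short currents of ECH index 1.

Choose admissible almost complex structures $J_\delta$, smooth in $\delta$, whose restriction to the contact planes over $U_i$ is the lift of the standard complex structure of the annulus. Let $J$ be a generic small perturbation of $J_\delta$.

**Step 3: short currents stay near the tori.** Short currents have $d\mu_\delta$-energy $O(\delta)$. Take a sequence of them with $\delta\to0$ and $J\to J_0$, and translate a chosen point of each to the level $s=0$.

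The action bound gives area bounds on compact sets. By Gromov compactness for currents [Hu, §§2.4 and 5], a subsequence converges, as currents and locally as sets, to a current of zero energy. The limit is a union of cylinders over closed $\mu_0$-orbits of action at most $b$.

Hence, for small $\delta$ and $J$ near $J_\delta$, each component of a short current lies over an arbitrarily small neighborhood of one torus $\mathbb T_i$ or of one nondegenerate orbit. In the second case, its positive and negative ends have the same total multiplicity. It then has zero energy and is trivial.

**Step 4: the short currents of index one.** By [Hu, Proposition 3.7], such a current consists of trivial cylinders and one connected embedded curve $\mathcal C_1$ with $\operatorname{ind}\mathcal C_1=I(\mathcal C_1)=1$. By Step 3, $\mathcal C_1\subset\mathbb R\times U_i$ for some $i$.

Let $n_e^\pm$ and $n_h^\pm$ count its positive and negative ends at covers of $e_i$ and $h_i$. The index formula reads
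$$1=2\operatorname{genus}(\mathcal C_1)-2+2n_e^++n_h^++n_h^-.$$
The total multiplicities at the two ends agree, by homology in $U_i$. Since the energy is positive, $n_e^+\ge1$ and $n_h^-\ge1$. So the genus is zero, and there is exactly one positive end, at some cover $e_i^k$.

For a small positive rotation angle, the partition condition at positive ends is $(1,\dots,1)$ [Hu, §3.9]. Thus $k=1$, and $\mathcal C_1$ is a cylinder from $e_i$ to $h_i$.

We count these cylinders first for $J_\delta$. They have index 1, genus 0 and one even puncture, so their normal Chern number is zero. They are therefore immersed [HWZ] and automatically regular [We1, Theorem 1]. Modulo translation in $s$, they form a discrete set.

The circle of $z$-translations acts trivially on this discrete set. It therefore acts on each cylinder through a continuous homomorphism $S^1\to\mathbb R$, which must vanish. So each cylinder is $z$-invariant.

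A $z$-invariant curve is tangent to $\partial_z$ and $-J_\delta\partial_z$. By the formula for the Reeb field, the second vector has $\partial_s$-component $H>0$ and projects to a positive multiple of $\nabla H$. Invariant cylinders from $e_i$ to $h_i$ thus correspond to gradient lines from the saddle to the maximum. There are exactly two, the two halves of the circle $\{x=0\}$. Their relative homology classes differ by $\pm[\mathbb T_i]$.

The same count holds for $J$ close to $J_\delta$, by regularity and compactness. Indeed, no orbit in $U_i$ of action at most $b$ is contractible in $U_i$, so no planes split off. A limit is then a chain of cylinders with ends at $e_i$ and $h_i$, and action allows only one nontrivial level.

Conversely, adding trivial cylinders to either of the two gives a current of ECH index 1. The relative Chern and self-intersection terms vanish for $z$-invariant classes, and the Conley–Zehnder term is $m-(m-1)=1$ when $e_i^m$ is replaced by $e_i^{m-1}h_i$.

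Since $\eta\cdot\mathbb T_i=\pm1$, the associated graded differential is a sum over $i$ of terms
$$e_i^m\gamma\longmapsto\pm q^k(1\pm q)\,e_i^{m-1}h_i\gamma,\qquad m\ge1,\tag{3}$$
where $\gamma$ contains neither $e_i$ nor $h_i$. Whatever the signs, each coefficient is a unit of $\Lambda$.

**Step 5: acyclicity.** The differential (3) preserves the part of a generator outside the $U_i$, and its total multiplicity $m_i$ in each $U_i$. The associated graded complex splits according to these data.

By $(*)$, each degree-zero summand has some $m_i>0$. Fix such an $i$. The summand is the mapping cone of a map from the generators without $h_i$ to the generators with $h_i$. By (3), this map is diagonal with unit entries. So the summand is acyclic. The filtration is finite, and the proposition follows. ∎

## 6. Proofs of Theorems D and A

**Lemma 6.** Given $L_*$, for large $n$ there is a form $\nu\ge\lambda,\alpha_n$ such that both maps
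$$\mathcal H^L(\alpha_n)\longleftarrow\mathcal H^L(\nu)\longrightarrow\mathcal H^L(\lambda)$$
are isomorphisms for all $L\in(0,L_*)\setminus\mathcal S$.

*Proof.* The forms $\lambda$ and $\alpha_n$ agree with $\alpha^*$ near $M$. For small $\varepsilon$, choose $\nu_0\ge\lambda,\alpha_n$ so that all three forms equal $\alpha^*$ on $M_{3\varepsilon}$. Apply Lemma 4(a) to the union of the straight segments from $\lambda$ and from $\alpha_n$ to $\nu_0$. For the resulting $u$, put $\nu=e^{u\rho}\nu_0$.

Join $\lambda$ to $\nu$ by following $e^{s\rho}\lambda$ for $0\le s\le u$, and then $e^{u\rho}$ times the first segment. This path is nondecreasing. It consists of quiet forms, by Proposition 5 and Lemma 4(a). The analogous path from $\alpha_n$ consists of confined forms, by both parts of Lemma 4. Apply Lemma 3 to the two paths. ∎

*Proof of Theorem D.* Let $L<L'$ lie outside $\mathcal S$, and apply Lemma 6 with $L_*>L'$. It gives a commutative square
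$$\begin{array}{ccc}
ECH^L(M,\alpha)\otimes\Lambda&\longrightarrow&ECH^{L'}(M,\alpha)\otimes\Lambda\\
\downarrow\cong&&\downarrow\cong\\
\mathcal H^L(\lambda)&\longrightarrow&\mathcal H^{L'}(\lambda)
\end{array}\tag{4}$$
compatible with the maps to $HM(Y|\Sigma)\otimes\Lambda$.

In particular, $\Theta^L\otimes\Lambda$ has the same image as $\mathcal H^L(\lambda)$. By (1), $\Theta_\alpha\otimes\Lambda$ is surjective.

The square also shows that $\mathcal H^L(\lambda)$ is finitely generated over the Noetherian ring $\Lambda$. By (1), the whole kernel of $j$ on this module vanishes in $\mathcal H^{L'}(\lambda)$ for some $L'\notin\mathcal S$. Using (4) for this $L'$, the kernel of $\Theta^L\otimes\Lambda$ vanishes in $ECH^{L'}(M,\alpha)\otimes\Lambda$. Thus $\Theta_\alpha\otimes\Lambda$ is injective, which proves part 1.

For any abelian group $G$, multiplication by $1-q^2$ is injective on $G[q^{\pm1}]$. Hence $\Theta_\alpha$ is itself injective. Part 2 was proved in Section 3.

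For part 3, we use the same closure and the same data from Lemma 2 for all forms that agree near $\partial M$. The cobordism in (K2), taken with twisted coefficients, gives a map
$$\tilde F^L:ECH^L(M,\alpha_0)\otimes P\to ECH^{\kappa L}(M,\alpha_1)\otimes P.$$
By (H2), $\Theta^{\kappa L}_{\alpha_1}\tilde F^L=\Theta^L_{\alpha_0}$. So $\operatorname{im}\Theta_{\alpha_0}\subset\operatorname{im}\Theta_{\alpha_1}$, and reversing the path gives equality.

It also follows that $\Theta_{\alpha_1}^{-1}\Theta_{\alpha_0}$ is computed by $\tilde F^L$ on classes of action less than $L$. At $q=1$, the maps $\tilde F^L$ become the maps whose direct limit is $F_{\alpha_s}$. ∎

*Proof of Theorem A.* Lift two paths from $\xi_0$ to $\xi_1$ to paths of forms with the same nondegenerate endpoints $\alpha_0,\alpha_1$. By Theorem D(3), both induced maps equal $(\Theta_{\alpha_1}^{-1}\Theta_{\alpha_0})|_{q=1}$. ∎

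## 7. Proofs of Theorems B and C

Closing up $M$ can identify different classes of $H_1(M)$. We first show that this can be avoided.

Suppose $M'$ has connected suture, and $\psi:R'_+\to R'_-$ is a diffeomorphism that is the identity near the boundary. Let $i_\pm:R'_\pm\to M'$ be the inclusions, and put
$$K_\psi=\operatorname{im}(i_{-*}\psi_*-i_{+*})\subset H_1(M').$$
By Mayer–Vietoris, $K_\psi$ is the kernel of the map from $H_1(M')$ to the first homology of the closure glued by $\psi$ and by the identity on the auxiliary surface.

The next proof is an abelian version of the stabilization argument of Livingston [Li] and Dunfield–Thurston [DT].

**Lemma 7.** One can attach product 1-handles to $M$, obtaining $M'$ with connected suture, and choose $\psi$ so that $K_\psi\cap H_1(M)=0$.

*Proof.* Attaching 1-handles is injective on $H_1$, so we may assume that $\Gamma$ is connected. Put $G=H_1(M)$.

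By a *$G$-lattice* we mean a unimodular symplectic lattice with a homomorphism to $G$. Examples are $E_\pm=H_1(R_\pm)$. Call a $G$-lattice *split* if it has a symplectic basis $x_i,y_i$ in which every $x_i$ maps to zero.

Let $S$ be a sutured Heegaard surface for $M$. It is obtained from either of $R_\pm$ by adding $m$ tubes whose meridians bound discs in $M$. The number $m$ is the same for both signs, because $\chi(R_+)=\chi(R_-)$. Hence, as $G$-lattices,
$$E_+\oplus D_+\cong H_1(S)\cong E_-\oplus D_-,$$
where $D_\pm$ are split of rank $2m$.

Let $D_0$ be a split $G$-lattice that surjects onto $G$. Let $O$ be the $G$-lattice of rank $2m$ with the zero homomorphism, and put $D=O\oplus D_0$. In $D_\pm\oplus D_0$, subtract from each $y_i$ of $D_\pm$ a combination of the $y$'s of $D_0$ with the same image in $G$. Make the dual change of basis on the $x$'s, all of which map to zero. This shows that $D_\pm\oplus D_0\cong D$. Therefore
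$$E_+\oplus D\cong E_-\oplus D.\tag{5}$$

Attach pairs of product 1-handles, keeping the suture connected, so that $H_1(R'_\pm)=E_\pm\oplus D$ and $H_1(M')=G\oplus D$. The identity of $G$ and the homomorphism $D\to G$ define a retraction $H_1(M')\to G$.

The mapping class group surjects onto the symplectic group, so (5) is induced by a diffeomorphism $\psi$ that is the identity near the boundary. Since (5) respects the maps to $G$, the retraction kills $K_\psi$. Hence $K_\psi\cap G=0$. ∎

*Proof of Theorem B.* Build the closure of Section 3 with the handles of Lemma 7 included in $W$, and extend $\psi$ by the identity. Then $H_1(M)\to H_1(Y)$ is injective. Theorem D gives
$$ECH(M,\alpha,A;\mathbb Z)\otimes\Lambda\cong HM(Y,\mathfrak s_{\bar\xi}+PD(A))\otimes\Lambda.\tag{6}$$

The smooth triple $(Y,\Sigma,\eta)$ does not depend on $\alpha$. Nor does the homotopy class of $\bar\xi$ outside $M$: the field $\partial_t$ is positively transverse to it on $N\setminus M$, and its normal makes one full turn across $V$. So the right side of (6) depends only on $(M,\Gamma)$, the chosen smooth closure, and $\mathfrak s_\xi+PD(A)$. It is finitely generated, because the Spin$^c$ structure is not torsion.

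It remains to recover an abelian group $G$ from the finitely generated module $G\otimes\Lambda$. The ring $\Lambda$ is torsion-free and $\Lambda/p\Lambda\ne0$ for every prime $p$. So it is faithfully flat over $\mathbb Z$, and $G$ is finitely generated. Moreover,
$$p^k(G\otimes\Lambda)\big/p^{k+1}(G\otimes\Lambda)$$
is a free $\Lambda/p\Lambda$-module of rank $\dim_{\mathbb F_p}p^kG/p^{k+1}G$. These numbers, for all $p$ and $k$, determine $G$.

For the last assertion, extend scalars to $\Lambda'=\mathbb Z[\mathbb R][(1-q^2)^{-1}]$, which is free over $\Lambda$. It has no $\mathbb Z$-torsion, so by [KM2, Lemma 4.9], twisted sutured monopole homology over $\Lambda'$ is $SHM(-M,-\Gamma;\mathbb Z)\otimes\Lambda'$. By Theorem D, it is also $ECH(M,\alpha;\mathbb Z)\otimes\Lambda'$. The argument of the previous paragraph applies to $\Lambda'$ and finishes the proof. ∎

*Proof of Theorem C.* Work over $\mathbb F_2$. For $(M',\Gamma',\alpha')$ with connected suture and any $\psi$ as above, the theorem of [CGH2, §5] states that
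$$\bigoplus_{A'\in A+K_\psi}ECH(M',\alpha',A')\cong\bigoplus_{A'\in A+K_\psi}SFH(-M',-\Gamma',\mathfrak s_{\xi'}+PD(A')).\tag{7}$$

Take $M'$ and $\psi$ from Lemma 7, and extend $\alpha$ over the handles as in [KS, §2.2]. Product 1-handles change neither chain complex ([KS, Lemma 3.1] and [Ju, Lemma 9.13]). In both theories, Spin$^c$ structures extend over the handles by the vertical vector field.

So the summands in (7) vanish unless $A'\in H_1(M)$, and in that case they equal the corresponding summands for $M$. For $A\in H_1(M)$, Lemma 7 gives $(A+K_\psi)\cap H_1(M)=\{A\}$. Thus (7) becomes
$$ECH(M,\alpha,A)\cong SFH(-M,-\Gamma,\mathfrak s_\xi+PD(A)).$$

Now take a closure with $W$ of large genus. Let $\mathbb F$ be the Novikov field over $\mathbb F_2$, which is flat over $\Lambda$. By Theorem D, $c(\xi)$ vanishes exactly when the contact invariant of $\bar\xi$, twisted by $\eta$, vanishes over $\mathbb F$.

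By Lemma 1, that invariant is the Baldwin–Sivek class of $(M,\Gamma,\xi)$. By [BS2, Theorem 1.2], there is an isomorphism from $SFH(-M,-\Gamma)\otimes\mathbb F$ to twisted sutured monopole homology taking $EH(\xi)\otimes1$ to this class. Hence
$$c(\xi)=0\iff EH(\xi)=0.$$

The two classes lie in the summands with $A=0$. These are vector spaces of the same finite dimension, so the isomorphism between them can be chosen to take $c(\xi)$ to $EH(\xi)$. ∎
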